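\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\haus}{\mathrm{haus}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Graph}{\mathrm{Graph}}
\newcommand{\Hone}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}

\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{propos}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{result}[remark]{Result}
\newtheorem{example}[remark]{Example}
\newtheorem{defin}[remark]{Definition}

\begin{document}

\title{Selections of set-valued functions\\ of bounded generalized variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\normalsize\textbf{Abstract.}}
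We determine all pairs of gauges $\Phi,\Psi$ for which every set-valued function of bounded $\Phi$-variation, with compact images in a metric space, has a selection of bounded $\Psi$-variation. The answer is a single integral condition. The selections are limits of nested metric chains, and the counterexamples are built from rotating polygons. We also answer in the negative the question of Chistyakov and Galkin on selections of bounded $p$-variation: for every $p>1$ there is a $1/p$-H\"older multifunction with compact images in the plane which has no such selection on any interval. A selection satisfying the corresponding weak-type estimate always exists, and we find the exact threshold in the logarithmic scale. Finally, we show that a Lipschitz multifunction of two variables need not have a selection of bounded variation.
\par}

\medskip
\noindent{\small{\normalsize\textbf{Mathematics Subject Classification 2020:}} 26E25, 26A45, 26B30, 54C60, 54C65}

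\section{Introduction}

Problems in control, optimization and differential inclusions often call for a selection of a set-valued function (SVF, multifunction), and the selection is useful only if it retains some of the regularity of the multifunction. The books \cite{AC,AF} give an account of this subject.

For convex images in $\R^d$ the matter is simple. The Steiner point is Lipschitz with respect to the Hausdorff metric, so it carries moduli of continuity and variations over from a SVF to a selection. We refer to \cite{MM} for such selections in connection with set-valued Young integrals. For compact images in $\R$ the minimum serves the same purpose. For general compact images in $\R^d$, $d\ge2$, there is no rule of this kind, and a continuous SVF may have no continuous selection \cite{AC,Hermes}.

The basic positive result for general images concerns the Jordan variation. Extending work of H.~Hermes \cite{Hermes}, S.~A.~Belov and V.~V.~Chistyakov \cite{BC} proved that a compact-valued SVF of bounded variation has a selection of bounded variation. N.~Dyn, E.~Farkhi and A.~Mokhov \cite{DFM} obtain such selections as limits of metric chains, which are strings of the nearest-point pairs of Z.~Artstein \cite{Artstein}. With E.~E.~Berdysheva \cite{BDFM} they bound the increments of a chain on each subinterval by those of the variation function of the SVF, and deduce a set-valued Dirichlet--Jordan Theorem. This local control of metric chains is our starting point.

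V.~V.~Chistyakov and O.~E.~Galkin \cite{CG} studied the $p$-variation of Wiener, $p>1$. They showed that a H\"older SVF need not have a continuous selection, and their work left open whether a SVF of bounded $p$-variation, or at least a $1/p$-H\"older one, has a selection of bounded $p$-variation. The best answer known to us is due to I.~Bailleul, A.~Brault and L.~Coutin \cite{BBC}: a $1/p$-H\"older SVF with compact images in $\R^d$ has a selection of bounded $q$-variation for every $q>p$. They obtained it in the course of solving nonconvex Young differential inclusions, a theory continued in \cite{Benichou}. Selections that inherit H\"older regularity with respect to a Stieltjes clock are studied in the recent papers \cite{IDK,IDKO}. We know of no result that decides the case $q=p$.

In this paper we treat the selection problem for general gauges. Our first main result says that every compact-valued SVF of bounded $\Phi$-variation, in an arbitrary metric space, has a selection of bounded $\Psi$-variation if and only if
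\begin{equation}\label{crit}
\int_0^1 \frac{\Psi(cu)}{u}\; d\Big(-\frac{u}{\Phi(u)}\Big)<\infty \qquad\text{for some } c>0 .
\end{equation}
Continuity of the SVF is not assumed. For $\Phi(u)=u$ the integral vanishes, in agreement with \cite{BC}, while for $\Phi(u)=\Psi(u)=u^p$, $p>1$, it diverges. Our second main result shows that the failure at $q=p$ occurs already for H\"older SVFs with images in the plane. More precisely, in $\R^d$, $d\ge 2$, the gauge $u^p/\log^{\beta}(e+1/u)$ can be guaranteed exactly when $\beta>1$. Moreover, among the classes given by doubling gauges, only the Jordan class is inherited by selections. The third main result is that this exception disappears for SVFs of two or more variables.

Several tools are borrowed. The use of the variation function as a new parameter comes from \cite{CG}, and projecting along dyadic scales comes from \cite{BBC}. The dyadic scheme by itself does not reach \eqref{crit}, and we combine it with the long metric chains of \cite{BDFM,DFM}. The scales are chosen in the manner of K.~I.~Oskolkov \cite{Osk}. Fast rotation is the mechanism of the classical examples without continuous selections \cite{AC}. In two variables we use the monodromy of the square root, together with perturbations orthogonal to the current derivative as in J.~Nash's construction \cite{Nash}.

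The material is arranged in the following way. Section~\ref{S2} fixes the notation. Section~\ref{S3} treats generalized variation and gives discrete forms of \eqref{crit}. In Section~\ref{S4} we construct selections from nested metric chains, and in Section~\ref{S5} we derive lower bounds for selections of rotating polygons. The main results for one variable are in Section~\ref{S6}, first for metric spaces and then for the plane. Section~\ref{S7} deals with several variables. The proof of the counterexample stated there is deferred to Appendix~A.

\section{Preliminaries}\label{S2}

Throughout, $(X,\rho)$ is a metric space and $\K(X)$ is the family of its non-empty compact subsets, with the Hausdorff metric
$$
\haus(A,B)=\max\Big\{\max_{a\in A}\dist(a,B),\ \max_{b\in B}\dist(b,A)\Big\}.
$$
A projection of $a\in X$ on $B\in\K(X)$ is a point of $B$ nearest to $a$. A pair $(a,b)\in A\times B$ is a \textbf{metric pair} if $b$ is a projection of $a$ on $B$ or $a$ is a projection of $b$ on $A$. In both cases $\rho(a,b)\le\haus(A,B)$.

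\begin{defin}\cite{DFM}
A \textbf{metric chain} of $A_1,\dots,A_n\in\K(X)$ is a tuple $(y_1,\dots,y_n)$, $y_i\in A_i$, in which any two consecutive entries form a metric pair.
\end{defin}

Every point of any one of the sets $A_q$ belongs to a metric chain, obtained by projecting successively to the right and to the left. Each metric chain satisfies
\begin{equation}\label{chain}
\rho(y_i,y_j)\le\sum_{l=i}^{j-1}\haus(A_l,A_{l+1}),\qquad i<j .
\end{equation}

A selection of $F:[a,b]\to\K(X)$ is a function $s$ with $s(x)\in F(x)$ for all $x$. It passes through a point $(x^*,y^*)$ of $\Graph(F)=\{(x,y):y\in F(x)\}$ if $s(x^*)=y^*$. We write $\BV$ for the class of functions of bounded Jordan variation.

\begin{result}\label{ResBV}\cite{BC,Chist}
If $F:[a,b]\to\K(X)$ is in $\BV$, then a selection in $\BV$ passes through each point of $\Graph(F)$.
\end{result}

\section{Generalized variation of functions with values in a metric space}\label{S3}

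\begin{defin}
A \textbf{gauge} is a continuous function $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(0)=0$ and $\Phi(u)/u$ is positive and non-decreasing for $u>0$. It is \textbf{superlinear} if $\Phi(u)/u\to0$ as $u\to0+$.
\end{defin}

Every convex function $\Phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$ is a gauge. A gauge is an increasing bijection of $[0,\infty)$, and $\Phi(mu)\ge m\Phi(u)$ for $m\ge1$. Given gauges $\Phi$ and $\Psi$, we use the notation
$$
w(u)=\frac{u}{\Phi(u)},\qquad \psi(u)=\frac{\Psi(u)}{u},\qquad \Phi_c(u)=\Phi(cu).
$$
The function $w$ is non-increasing, and it is unbounded exactly when $\Phi$ is superlinear. The function $\psi$ is non-decreasing.

The $\Phi$-variation of $f:[a,b]\to X$ is
$$
V_\Phi(f)=\sup\sum_{i=1}^n\Phi\big(\rho(f(x_{i-1}),f(x_i))\big),
$$
with the supremum over all partitions $a=x_0<\dots<x_n=b$. As in \cite{MO}, we say that $f$ is of bounded $\Phi$-variation, $f\in\BV_\Phi$, if $V_{\Phi_c}(f)<\infty$ for some $c>0$. This class is unchanged when $\rho$ is multiplied by a positive constant. For $\Phi(u)=u^p$ we write $V_p$ and $\BV_p$. Clearly $\BV\subseteq\BV_\Phi$ for every gauge, with equality if $\Phi$ is not superlinear.

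If $V_\Phi(f)<\infty$, the \textbf{variation function} $v_f(x)=V_\Phi(f|_{[a,x]})$ is non-decreasing, and appending a point to a partition shows that
\begin{equation}\label{vf}
\Phi\big(\rho(f(x),f(x'))\big)\le v_f(x')-v_f(x),\qquad x<x' .
\end{equation}

We call $f$ regulated if all its one-sided limits exist. Its \textbf{jumps} on $[a,b]$ are then the non-zero numbers among $\rho(f(x-0),f(x))$, $a<x\le b$, and $\rho(f(x),f(x+0))$, $a\le x<b$.

\begin{lemma}\label{LemJumps}
Let $X$ be complete and $V_\Psi(f)<\infty$. Then $f$ is regulated, and its jumps $a_i$ satisfy $\sum_i\Psi(a_i)\le V_\Psi(f)$.
\end{lemma}

\begin{proof}
If a one-sided limit does not exist, the Cauchy criterion gives $\eps>0$ and infinitely many non-overlapping intervals on which the increment of $f$ is at least $\eps$. This is impossible. Any finitely many jumps are limits of increments over non-overlapping intervals, and the inequality follows from the continuity of $\Psi$.
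\end{proof}

\begin{defin}
Let $\Phi$ be superlinear and $\lambda_0>0$. The \textbf{scales} of $\Phi$ starting at $\lambda_0$ are
$$
\lambda_k=\max\{0<u\le\lambda_{k-1}/2\ :\ w(u)\ge2w(\lambda_{k-1})\},\qquad k\ge1 .
$$
\end{defin}

Put $w_k=w(\lambda_k)$. By the continuity of $w$,
\begin{equation}\label{scales}
\lambda_k\le\lambda_{k-1}/2,\qquad w_k\ge2w_{k-1},\qquad\text{and at least one of these is an equality.}
\end{equation}

\begin{lemma}\label{LemCrit}
Let $\Phi$ be superlinear and $\lambda_0>0$. Each of the following is equivalent to \eqref{crit}:
\begin{enumerate}
\item[(i)] $\sum_{k\ge1}w_k\psi(c\lambda_k)<\infty$ for some $c>0$;
\item[(ii)] $\sum_{k\ge1}w_k\psi(c\lambda_{k-1})<\infty$ for some $c>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The measure $d(-w)$ gives the interval $(\lambda_k,\lambda_{k-1}]$ the mass $w_k-w_{k-1}\in[w_k/2,w_k]$. Hence
$$
\frac12\sum_{k\ge1}w_k\psi(c\lambda_k)\le\int_0^{\lambda_0}\psi(cu)\,d(-w(u))\le\sum_{k\ge1}w_k\psi(c\lambda_{k-1}),
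$$
so (ii) implies \eqref{crit}, and \eqref{crit} implies (i). By \eqref{scales},
$$
w_k\psi(c\lambda_{k-1})\le w_k\psi(2c\lambda_k)+2w_{k-1}\psi(c\lambda_{k-1}),
$$
so (i) with the constant $2c$ implies (ii) with the constant $c$.
\end{proof}

\section{Nested metric chains and the selections they generate}\label{S4}

In this section $\Phi$ is superlinear, $F:[a,b]\to\K(X)$ satisfies $0<V:=V_\Phi(F)<\infty$, and $(x^*,y^*)\in\Graph(F)$.

If $F\notin\BV$, a metric chain along a fine partition may travel far in a short time. We therefore follow a chain only as long as \eqref{chain} keeps it near a coarser one, and then start a new chain from the coarser one.

Take the scales starting at $\lambda_0=\Phi^{-1}(2V)$. Let $\ell_k$ be the largest number of the form $2^{1-n}V$, $n=0,1,\dots$, not exceeding $\Phi(\lambda_k)$. Then
\begin{equation}\label{ell}
\ell_0=2V,\qquad \Phi(\lambda_k)/2<\ell_k\le\Phi(\lambda_k),\qquad \ell_{k-1}/\ell_k\in\mathbb N .
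\end{equation}
Put $j_k(x)=\lfloor v_F(x)/\ell_k\rfloor$. The \textbf{cells of generation $k$} are the non-empty level sets of $j_k$. They are intervals, possibly single points. Generation $0$ consists of $[a,b]$, and each cell of generation $k-1$ is a finite union of cells of generation $k$, its children. By \eqref{vf} and \eqref{ell},
\begin{equation}\label{cells}
\haus(F(x),F(x'))\le\big(|j_k(x)-j_k(x')|+1\big)\lambda_k .
\end{equation}

We assign to each cell $I$ a point $(x_I,y_I)\in\Graph(F)$ with $x_I\in I$, beginning with $(x^*,y^*)$ for $[a,b]$. Let $I$ be of generation $k-1$, with children $I_1,\dots,I_n$ listed from left to right. Choose $x_{I_i}\in I_i$, with $x_{I_q}=x_I$ for the child $I_q$ containing $x_I$.
\begin{enumerate}
\item[(a)] If $\lambda_k=\lambda_{k-1}/2$, let each $y_{I_i}$ be a projection of $y_I$ on $F(x_{I_i})$.
\item[(b)] Otherwise, let $(y_{I_1},\dots,y_{I_n})$ be a metric chain of $F(x_{I_1}),\dots,F(x_{I_n})$ with $y_{I_q}=y_I$.
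\end{enumerate}
The \textbf{nested chain function} $c_k$ takes the value $y_I$ on each cell $I$ of generation $k$.

\begin{lemma}\label{LemChain}
Let $k\ge1$, and let $x,x'$ lie in the same cell of generation $k-1$. Then
$$
\rho(c_k(x),c_k(x'))\le4\,|j_k(x)-j_k(x')|\,\lambda_k,\qquad \rho(c_k(x),c_{k-1}(x))\le8\lambda_{k-1}.
$$
\end{lemma}

\begin{proof}
Let $I$ be that cell and $m=|j_k(x)-j_k(x')|$. In case (a), by \eqref{cells}, every $y_{I_i}$ is within $\lambda_{k-1}=2\lambda_k$ of $y_I$. Both claims follow, since $c_k(x)=c_k(x')$ when $m=0$.

In case (b), the values of $j_k$ on consecutive children differ by at least $1$. So \eqref{chain} and \eqref{cells} give $\rho(c_k(x),c_k(x'))\le2m\lambda_k$. Here $w_k=2w_{k-1}$ by \eqref{scales}, and thus
$$
m<\frac{\ell_{k-1}}{\ell_k}<\frac{2\Phi(\lambda_{k-1})}{\Phi(\lambda_k)}=\frac{4\lambda_{k-1}}{\lambda_k}.
$$
Taking $x'=x_I$, for which $c_k(x')=y_I=c_{k-1}(x)$, we get the second claim.
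\end{proof}

For a function $s$ and $\lambda>0$, let $N(s,\lambda)$ be the supremum of the numbers of non-overlapping intervals $[x,x']$ with $\rho(s(x),s(x'))>\lambda$.

\begin{theorem}\label{ThSel}
The functions $c_k$ converge uniformly to a selection $s$ of $F$ through $(x^*,y^*)$. This selection belongs to $\BV_\Psi$ for every gauge $\Psi$ satisfying \eqref{crit}, and
\begin{equation}\label{weak}
N(s,\lambda)\le\frac{5V}{\Phi(\lambda/64)},\qquad\lambda>0 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{LemChain} and \eqref{scales}, $\{c_k(x)\}$ is a Cauchy sequence. By \eqref{cells}, $\dist(c_k(x),F(x))\le\lambda_k$. As $F(x)$ is compact, the sequence has a limit $s(x)\in F(x)$, and
$$
\rho(s(x),c_k(x))\le8\sum_{i\ge k}\lambda_i\le16\lambda_k .
$$
Also $c_k(x^*)=y^*$ for all $k$.

Let $x<x'$ and $s(x)\ne s(x')$. The order of $[x,x']$ is the first $k$ for which $m=j_k(x')-j_k(x)$ is positive. Then $k\ge1$ and $c_{k-1}(x)=c_{k-1}(x')$, so that
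$$
\rho(s(x),s(x'))\le32\lambda_{k-1},\qquad \rho(s(x),s(x'))\le32\lambda_k+4m\lambda_k\le36m\lambda_k .
$$
Over non-overlapping intervals of order $k$, the numbers $m$ add up to at most $j_k(b)\le V/\ell_k\le2Vw_k/\lambda_k$. Thus the increments $d_i$ of $s$ over such intervals satisfy
\begin{equation}\label{incr}
\max_i d_i\le32\lambda_{k-1},\qquad\sum_i d_i\le72Vw_k .
\end{equation}
Writing $\Psi(cd_i)=cd_i\psi(cd_i)$ and summing over all orders, we obtain
$$
V_{\Psi_c}(s)\le72cV\sum_{k\ge1}w_k\psi(32c\lambda_{k-1}).
$$
Under \eqref{crit} this is finite for small $c$, by Lemma~\ref{LemCrit}.

If $\lambda\ge32\lambda_0$, then $N(s,\lambda)=0$. Otherwise choose $n$ with $32\lambda_n\le\lambda<32\lambda_{n-1}$. An increment larger than $\lambda$ has order at most $n$, so \eqref{incr} gives $\lambda N(s,\lambda)\le144Vw_n$. In both cases of \eqref{scales} we have $w_n\le2w(\lambda/64)=\lambda/(32\Phi(\lambda/64))$, and \eqref{weak} follows.
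\end{proof}

\section{Rotating polygons and their selections}\label{S5}

We identify $\R^2$ with $\C$.

\begin{defin}
Let $0<\delta\le r$ and $\sigma>0$, and put $N=\lfloor4r/\delta\rfloor$. The \textbf{rotating polygon} with radius $r$, spacing $\delta$ and speed $\sigma$ is the SVF
$$
W(x)=\big\{re^{i(\sigma x/r+2\pi j/N)}\ :\ j=1,\dots,N\big\},\qquad x\in\R .
$$
A \textbf{turn} of $W$ is a closed interval of length $T=2\pi r/\sigma$.
\end{defin}

Since $3r/\delta\le N\le4r/\delta$, distinct points of $W(x)$ are at distance at least $2r\sin(\pi/N)\ge4r/N\ge\delta$, and
\begin{equation}\label{Whaus}
\haus(W(x),W(x'))\le\min\{\sigma|x-x'|,\ \pi r/N\}\le\min\{\sigma|x-x'|,\ 2\delta\}.
\end{equation}

Let $z$ be a regulated selection of $W$ on a compact interval. Its one-sided limits at $x$ lie in $W(x)$. Hence each jump of $z$ is at least $\delta$, and there are finitely many jumps. Between them $z(x)e^{-i\sigma x/r}$ is continuous with finite range, so $z$ rotates with speed $\sigma$. The next lemma shows that $z$ either travels far or jumps often.

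\begin{lemma}\label{LemTurn}
Let $z$ be a regulated selection of $W$ on a turn $[x_0,x_0+T]$, with $|z(x)-z(x_0)|<r$ throughout. Then the jumps of $z$ on this turn add up to at least $\sigma T/2$.
\end{lemma}

\begin{proof}
The principal argument $\theta(x)$ of $z(x)/z(x_0)$ lies in $(-\pi/3,\pi/3)$, and $\theta(x_0)=0$. Between jumps $\theta$ has slope $\sigma/r$, which contributes $2\pi$ over the turn. So the jumps of $\theta$ add up to at least $5\pi/3$. An angular jump $\alpha\le\pi$ gives a jump $2r\sin(\alpha/2)\ge2r\alpha/\pi$ of $z$. The total is therefore at least $10r/3>\pi r=\sigma T/2$.
\end{proof}

For the rest of the section we fix gauges $\Phi,\Psi$ and positive numbers $\delta_k$, $k\ge0$, and $r_k$, $k\ge1$. We put $\sigma_k=w(\delta_k)$ and assume that
\begin{equation}\label{geom}
\delta_k\le\delta_{k-1}/2,\qquad\sigma_k\ge2\sigma_{k-1},\qquad r_k\ge\delta_k,\qquad r_k\to0 .
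\end{equation}
Let $W_k$, $k\ge1$, be the rotating polygon with radius $r_k$, spacing $\delta_k$ and speed $\sigma_k$.

\begin{lemma}\label{LemSum}
For all $x,x'\in\R$ we have $\sum_{k\ge1}\haus(W_k(x),W_k(x'))\le6\,\Phi^{-1}(|x-x'|)$.
\end{lemma}

\begin{proof}
Let $h=|x-x'|>0$ and $u=\Phi^{-1}(h)$. If $\delta_k\ge u$, then $\sigma_kh\le w(u)h=u$. By \eqref{Whaus} and \eqref{geom}, these indices contribute at most $2u$. The others contribute at most $\sum_{\delta_k<u}2\delta_k\le4u$.
\end{proof}

Thus all the polygons together have the same modulus of continuity as a single one, up to a constant. The jumps of their selections, on the other hand, accumulate.

\begin{propos}\label{PropLower}
Suppose that for every $c>0$
\begin{equation}\label{hyp}
\sigma_k\psi(cr_k)\to\infty\qquad\text{and}\qquad\sum_{k\ge1}\sigma_k\psi(c\delta_k)=\infty .
\end{equation}
Let $a<b$, let $s$ be a regulated function from $[a,b]$ to a Banach space, and let $z_k$ be regulated selections of $W_k$ on $[a,b]$ such that for each $k\ge1$:
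\begin{enumerate}
\item[(i)] every jump of $z_k$ is at most twice the jump of $s$ at the same point and on the same side;
\item[(ii)] if $I\subseteq[a,b]$ is a turn of $W_k$ and $\diam\, s(I)<r_k/2$, then $\diam\, z_k(I)<r_k$.
\end{enumerate}
Then $s\notin\BV_\Psi$.
\end{propos}

\begin{proof}
Assume that $M=V_{\Psi_c}(s)<\infty$. Starting at $a$, fill $[a,b]$ with consecutive turns of $W_k$. The remainder is shorter than $2\pi r_k/\sigma_k$, which tends to $0$. At most $M/\Psi(cr_k/2)$ of the turns satisfy $\diam\, s(I)\ge r_k/2$. Their total length is at most
$$
\frac{2\pi r_k}{\sigma_k}\cdot\frac{M}{\Psi(cr_k/2)}=\frac{4\pi M}{c\,\sigma_k\psi(cr_k/2)},
$$
which tends to $0$ by \eqref{hyp}. Hence, for all $k$ from some $k_0$ on, the other turns have total length at least $(b-a)/2$. By (ii) and Lemma~\ref{LemTurn}, the jumps of $z_k$ add up to at least $\sigma_k(b-a)/4$, and each of them is at least $\delta_k$.

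Let $a_i$ be the jumps of $s$, and let $S_k$ be the sum of those with $a_i\ge\delta_k/2$. By (i),
$$
S_k\ge\kappa\sigma_k,\qquad k\ge k_0,\qquad \kappa=(b-a)/8 .
$$
The numbers $p_k=\psi(c\delta_k/2)$ are non-increasing. Using Lemma~\ref{LemJumps} and summing by parts twice, we get for $n>k_0$
\begin{align*}
\frac Mc\ge\sum_ia_i\psi(ca_i)&\ge p_{k_0}S_{k_0}+\sum_{k=k_0+1}^np_k(S_k-S_{k-1})
=\sum_{k=k_0}^{n-1}(p_k-p_{k+1})S_k+p_nS_n\\
&\ge\kappa\Big(p_{k_0}\sigma_{k_0}+\sum_{k=k_0+1}^np_k(\sigma_k-\sigma_{k-1})\Big)\ge\frac\kappa2\sum_{k=k_0}^np_k\sigma_k .
\end{align*}
Letting $n\to\infty$ contradicts \eqref{hyp}.
\end{proof}

\section{The selection problem for SVFs of bounded $\Phi$-variation}\label{S6}

\subsection{A criterion for images in a metric space}

We are ready for the first main result. Here $c_0$ is the space of complex null sequences with the supremum norm.

\begin{theorem}\label{ThMain}
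For any two gauges $\Phi$ and $\Psi$ the following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{crit} holds.
\item[(ii)] For every metric space $X$ and every $F:[a,b]\to\K(X)$ in $\BV_\Phi$, a selection in $\BV_\Psi$ passes through each point of $\Graph(F)$.
\item[(iii)] Every continuous $F:[0,1]\to\K(c_0)$ in $\BV_\Phi$ has a selection in $\BV_\Psi$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\Phi$ is not superlinear, then $d(-w)$ is a finite measure and $\BV_\Phi=\BV\subseteq\BV_\Psi$. All three statements then hold, by Result~\ref{ResBV}. So let $\Phi$ be superlinear.

Assume (i). After rescaling $\rho$ we may suppose that $V_\Phi(F)<\infty$. If $V_\Phi(F)=0$, then $F$ is constant. Otherwise Theorem~\ref{ThSel} applies. This proves (ii), which contains (iii).

Suppose that (i) fails, and take for $\delta_k$ the scales of $\Phi$ starting at $1$. The series in \eqref{hyp} diverges for every $c$, by Lemma~\ref{LemCrit}. Choose $k_1<k_2<\cdots$ so that $\sigma_k\psi(n^{-2})\ge n$ for $k\ge k_n$. Put $r_k=1$ for $k<k_1$, and $r_k=\max\{\delta_k,1/n\}$ for $k_n\le k<k_{n+1}$. In the latter range $\sigma_k\psi(cr_k)\ge n$ as soon as $n\ge1/c$. Thus \eqref{geom} and \eqref{hyp} hold.

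The product $F(x)=\prod_{k\ge1}W_k(x)$ is compact in $c_0$, because $r_k\to0$. By Lemma~\ref{LemSum},
\begin{equation}\label{modulus}
\haus(F(x),F(x'))\le6\,\Phi^{-1}(|x-x'|),
\end{equation}
so $F$ is continuous and belongs to $\BV_\Phi$. A selection $s\in\BV_\Psi$ would be regulated, and its coordinates $z_k$ would satisfy (i) and (ii) of Proposition~\ref{PropLower}. This is a contradiction, and so (iii) fails.
\end{proof}

\subsection{Extension to images in the plane}

In the plane we replace the product of the polygons by their sum. For this each polygon must be small compared with the spacing of the preceding one.

\begin{propos}\label{PropPlane}
Let $\sigma_k=w(\delta_k)$, and suppose that
\begin{equation}\label{sparse}
\delta_k\le\delta_{k-1}/100,\qquad\sigma_k\ge100\,\sigma_{k-1},\qquad r_k=\delta_{k-1}/10,\qquad k\ge1 .
\end{equation}
Then
$$
F(x)=\Big\{\sum_{k\ge1}\zeta_k\ :\ \zeta_k\in W_k(x)\Big\},\qquad x\in[0,1],
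$$
has images in $\K(\R^2)$ and satisfies \eqref{modulus}. If \eqref{hyp} holds for every $c>0$, then $F$ has no selection in $\BV_\Psi$ on any interval $[a,b]$, $0\le a<b\le1$.
\end{propos}

\begin{proof}
Condition \eqref{sparse} implies \eqref{geom} and
\begin{equation}\label{tail}
\sum_{j>k}r_j\le\delta_k/9 .
\end{equation}
Thus $F(x)$ is a continuous image of the compact set $\prod_kW_k(x)$, and \eqref{modulus} follows from Lemma~\ref{LemSum}.

Let $(\zeta_k)$ and $(\zeta'_k)$ in $\prod_kW_k(x)$ differ first at the index $j$. Then $|\zeta_j-\zeta'_j|\ge\delta_j$, whereas $\sum_{k>j}|\zeta_k-\zeta'_k|\le2\delta_j/9$. Consequently,
\begin{equation}\label{inj}
\Big|\sum_k\zeta_k-\sum_k\zeta'_k\Big|\ge\frac79|\zeta_j-\zeta'_j|\ge\frac12\sup_k|\zeta_k-\zeta'_k| .
\end{equation}
So $(x,(\zeta_k))\mapsto(x,\sum_k\zeta_k)$ is a continuous bijection from the compact graph of $\prod_kW_k$ over $[0,1]$ onto $\Graph(F)$, and its inverse is continuous.

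Suppose that $s\in\BV_\Psi$ is a selection of $F$ on $[a,b]$, and write $s=\sum_kz_k$ with $z_k(x)\in W_k(x)$. Since $s$ is regulated, so is each $z_k$, and $s(x\pm0)=\sum_kz_k(x\pm0)$. Now \eqref{inj} gives condition (i) of Proposition~\ref{PropLower}.

To check (ii), let $I$ be a turn of $W_k$ with $\diam\, s(I)<r_k/2$. For $j<k$ the function $z_j$ has no jump on $I$, since otherwise $s$ would have a jump of at least $\delta_j/2\ge5r_k$ there. Hence $z_j$ rotates with speed $\sigma_j$ on $I$. By \eqref{sparse} and \eqref{tail},
$$
\diam\, z_k(I)\le\frac{r_k}2+\frac{2\pi r_k}{\sigma_k}\sum_{j<k}\sigma_j+2\sum_{j>k}r_j\le r_k\Big(\frac12+\frac{2\pi}{99}+\frac1{45}\Big)<r_k .
$$
Proposition~\ref{PropLower} now yields a contradiction.
\end{proof}

The next theorem answers the question of Chistyakov and Galkin. For $p>1$ and $\beta\ge0$ we use the gauge
$$
\Psi_{p,\beta}(u)=\frac{u^p}{\log^\beta(e+1/u)} .
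$$

\begin{theorem}\label{ThP}
Let $p>1$.
\begin{enumerate}
\item[(i)] If $F:[a,b]\to\K(X)$ is in $\BV_p$, then through each point of $\Graph(F)$ passes a selection $s$ with
$$
\sup_{\lambda>0}\lambda^pN(s,\lambda)\le5\cdot64^p\,V_p(F),
$$
which belongs to $\BV_{\Psi_{p,\beta}}$ for all $\beta>1$, and so to $\BV_q$ for all $q>p$.
\item[(ii)] There is $F:[0,1]\to\K(\R^2)$ with $\haus(F(x),F(x'))\le6|x-x'|^{1/p}$ which has no selection in $\BV_{\Psi_{p,1}}$, and so none in $\BV_p$, on any interval of positive length.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\Phi(u)=u^p$ and $w(u)=u^{1-p}$, so \eqref{crit} is equivalent to $\int_0^1\Psi(u)u^{-p-1}du<\infty$. This holds for $\Psi_{p,\beta}$ when $\beta>1$. Thus (i) follows from Theorem~\ref{ThSel}, the case of constant $F$ being trivial.

For (ii) take $\Psi=\Psi_{p,1}$ and
$$
\delta_k=\big((k+100)!\big)^{-\mu},\qquad r_k=\delta_{k-1}/10,\qquad\mu=\max\{1,2/(p-1)\}.
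$$
Then $\delta_{k-1}/\delta_k\ge k+100$ and $\sigma_k/\sigma_{k-1}\ge(k+100)^2$, so \eqref{sparse} holds. For fixed $c>0$ and $k\ge2$ we have, up to factors bounded above and below,
$$
\sigma_k\psi(cr_k)\asymp\frac{\sigma_k}{\sigma_{k-1}}\cdot\frac1{k\log k},\qquad\sigma_k\psi(c\delta_k)\asymp\frac1{k\log k}.
$$
Hence \eqref{hyp} holds, and Proposition~\ref{PropPlane} applies.
\end{proof}

The same construction singles out the Jordan variation.

\begin{theorem}\label{ThJordan}
Let $d\ge2$, and let the gauge $\Phi$ be doubling, that is, $\Phi(2u)=O(\Phi(u))$ as $u\to0+$. Then every $F:[0,1]\to\K(\R^d)$ in $\BV_\Phi$ has a selection in $\BV_\Phi$ if and only if $\Phi$ is not superlinear.
\end{theorem}

\begin{proof}
If $\Phi$ is not superlinear, use Result~\ref{ResBV}. Otherwise choose $\delta_k\le\delta_{k-1}/100$ so small that $\sigma_k\ge100k\,\sigma_{k-1}$, and take $r_k=\delta_{k-1}/10$ and $\Psi=\Phi$. By the doubling condition, for each $c>0$ there is $\kappa_c>0$ such that $w(u)\psi(cu)\ge\kappa_c$ for small $u$. For large $k$ this gives $\sigma_k\psi(c\delta_k)\ge\kappa_c$ and $\sigma_k\psi(cr_k)\ge100k\,\kappa_{c/10}$. So Proposition~\ref{PropPlane} applies.
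\end{proof}

\begin{example}
Let $\Phi(u)=u/\log^\alpha(e+1/u)$ and $\Psi(u)=u/\log^\beta(e+1/u)$, where $\alpha,\beta>0$. Then \eqref{crit} holds exactly when $\beta>\alpha$. By Theorem~\ref{ThJordan} this threshold is sharp in the plane as well. The long metric chains of case (b) in Section~\ref{S4} matter here: counting increments at all dyadic scales leads to the series $\sum_k\Psi(2^{-k})/\Phi(2^{-k})$, which converges only for $\beta>\alpha+1$.
\end{example}

\begin{example}
For $\Phi(u)=\Psi(u)=ue^{-1/u}$, condition \eqref{crit} holds with any $c<1$. Thus the doubling condition cannot be omitted from Theorem~\ref{ThJordan}.
\end{example}

\begin{remark}
For images in a fixed $\R^d$, $d\ge2$, condition \eqref{crit} is sufficient, and it is necessary for the gauges of Theorems~\ref{ThP} and~\ref{ThJordan}. For arbitrary pairs of gauges our proof of necessity uses $c_0$, and we do not know whether $\R^d$ can take its place.
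\end{remark}

\section{On multifunctions of several variables}\label{S7}

For several variables the natural counterpart of Result~\ref{ResBV} would give a selection in $\BV(\Omega;\R^d)$, the space of integrable functions whose distributional derivative is a finite measure. On a cube such functions satisfy $\int|s(x+h)-s(x)|\,dx=O(|h|)$. The weak-type form of this estimate can always be achieved. We write $|E|$ for the Lebesgue measure of a set $E$.

\begin{propos}\label{PropCube}
Let $\Omega=[0,1)^n$, and let $F:\Omega\to\K(X)$ be Lipschitz with constant $\Lambda$. Then $F$ has a Borel selection $s$ such that for all $h\in\R^n$ and $\lambda>0$
$$
\big|\{x\in\Omega\cap(\Omega-h)\ :\ \rho(s(x+h),s(x))>\lambda\}\big|\le\frac{2n\Lambda|h|}{\lambda}.
$$
\end{propos}

\begin{proof}
Let $x_I$ be the center of a half-open dyadic cube $I\subseteq\Omega$. Choose $y_\Omega\in F(x_\Omega)$. For a cube $I$ of side $2^{-k}$ with parent $I'$, let $y_I$ be a projection of $y_{I'}$ on $F(x_I)$, so that $\rho(y_I,y_{I'})\le\Lambda\sqrt n\,2^{-k-1}$. As in Theorem~\ref{ThSel}, the resulting step functions converge uniformly to a selection $s$, and $\diam\, s(I)\le\Lambda\sqrt n\,2^{-k}$.

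For $\lambda\ge\Lambda\sqrt n$ the set in question is empty. Otherwise choose $k$ with $\Lambda\sqrt n\,2^{-k}\le\lambda<\Lambda\sqrt n\,2^{1-k}$. For $x$ in this set, $x$ and $x+h$ lie in different cubes of side $2^{-k}$. Such $x$ have measure at most $2^k\sqrt n\,|h|\le2n\Lambda|h|/\lambda$.
\end{proof}

Our last main result shows that the strong estimate fails.

\begin{theorem}\label{ThTwo}
There is a Lipschitz SVF $F:[0,1]^2\to\K(\R^2)$ such that no $s\in\BV((0,1)^2;\R^2)$ satisfies $s(x)\in F(x)$ almost everywhere.
\end{theorem}

The proof is given in Appendix~A.

\begin{remark}
Almost every two-dimensional coordinate section of a $\BV$ function is a $\BV$ function. So the example extends to $n\ge2$ variables by adding variables on which $F$ does not depend. Together with Result~\ref{ResBV} and the selection $\min F$ for $d=1$, this shows that all Lipschitz SVFs $[0,1]^n\to\K(\R^d)$ have selections of bounded variation if and only if $n=1$ or $d=1$.
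\end{remark}

\section*{Appendix A: Proof of Theorem~\ref{ThTwo}}

We use the following standard facts \cite[Sections 3.9 and 3.11, in particular Theorem 3.108]{AFP}. Here $\Hone$ is the one-dimensional Hausdorff measure.

\medskip
\noindent\textbf{Slicing Theorem.} \textit{A function $s\in\BV((0,1)^2;\R^2)$ has a Borel jump set $J$ of zero area, with Borel traces $s^\pm$ on $J$, and $\int_J|s^+-s^-|\,d\Hone<\infty$. After a modification of $s$ on a null set, the following holds for every direction and almost every line in this direction. The restriction of $s$ to the line is continuous at the points outside $J$, and at each $x\in J$ its one-sided limits are $s^+(x)$ and $s^-(x)$, in some order.}
\medskip

\begin{proof}[Proof of Theorem~\ref{ThTwo}]
\underline{Step 1.} We construct a two-valued map that has no continuous selection on certain rectangles. Let $\alpha(t)=\dist(t,2\Z)$, and put
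$$
G(x)=\big\{\pm\big(\alpha(x_2),\ (-1)^{ij}\alpha(x_1)\big)\big\},\qquad x\in[2i,2i+2]\times[2j,2j+2],\quad i,j\in\Z .
$$
The definitions agree on common edges, where one of the two components vanishes. Hence $G:\R^2\to\K(\R^2)$ is $1$-Lipschitz, and its elements have norm at most $\sqrt2$. Off the lines $x_1\in\Z$ and $x_2\in\Z$ its branches are locally affine. Their derivatives have zero diagonal and entries $\pm1$ off the diagonal.

Consider a rectangle with sides parallel to the axes which surrounds a point of $2\Z^2$, each side being at a distance in $(1/2,1)$ from that point. On its boundary the two elements of $G(x)$ are more than $1$ apart. We claim that $G$ has no continuous selection on this boundary.

The boundary passes through four of the above squares. Number them counterclockwise from the upper right one, and let $\tau_1,\dots,\tau_4$ be their signs $(-1)^{ij}$. Exactly one of the four squares has both indices odd, so $\tau_1\tau_2\tau_3\tau_4=-1$. In the $l$-th square a continuous selection equals $\eta_l(\alpha(x_2),\tau_l\alpha(x_1))$ with a constant sign $\eta_l$. Continuity at the four crossings gives
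$$
\eta_1=\eta_2,\qquad\eta_2\tau_2=\eta_3\tau_3,\qquad\eta_3=\eta_4,\qquad\eta_4\tau_4=\eta_1\tau_1 .
$$
These force $\tau_1\tau_2\tau_3\tau_4=1$, which proves the claim.

\medskip
\noindent\underline{Step 2.} We construct inductively $5$-Lipschitz SVFs $F_k$ on $[0,1]^2$ with finite images, and finite families $\mathcal Q_k$ of disjoint closed squares in $(0,1)^2$ of total area greater than $1/2$. They have the following property. On each $Q\in\mathcal Q_k$,
$$
F_k(x)=\{L(x):L\in\mathcal L_Q\},
$$
where $\mathcal L_Q$ is a finite family of affine maps whose values are pairwise different at every point of $Q$, and
\begin{equation}\label{frob}
\|DL\|^2\le2\sum_{j=1}^kj^{-2}<4,\qquad L\in\mathcal L_Q .
\end{equation}
Here $\|\cdot\|$ is the Frobenius norm. We start with $F_0=\{0\}$ and a single square.

Suppose $F_{k-1}$ and $\mathcal Q_{k-1}$ are given. For $h_k>0$ and $Q\in\mathcal Q_{k-1}$ write
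$$
\eps_k=h_k/k,\qquad Q'=\{x\in Q:\dist(x,\partial Q)\ge h_k\},\qquad Q''=\{x\in Q:\dist(x,\partial Q)\ge4h_k\}.
$$
Choose $h_k$ so small that:
\begin{enumerate}
\item[(a)] the sets $Q''$ have total area greater than $1/2$;
\item[(b)] $|L(x)-\widetilde L(x)|\ge10\eps_k$ for all $x\in Q\in\mathcal Q_{k-1}$ and all distinct $L,\widetilde L\in\mathcal L_Q$;
\item[(c)] $\eps_k\le\eps_{k-1}/20$, if $k\ge2$.
\end{enumerate}
For each $L$ fix a singular value decomposition $DL=U_L\Delta_LR_L^{T}$, with $U_L,R_L$ orthogonal and $\Delta_L$ diagonal. Put $F_k=F_{k-1}$ outside the squares of $\mathcal Q_{k-1}$. On $Q\in\mathcal Q_{k-1}$ put
$$
F_k(x)=\Big\{L(x)+\frac1k\min\{h_k,\dist(x,\partial Q)\}\,U_Lg\ :\ L\in\mathcal L_Q,\ g\in G(R_L^Tx/h_k)\Big\}.
$$
On $Q$ the Lipschitz constant of $F_k$ is at most $2+(1+\sqrt2)/k<5$, and $F_k=F_{k-1}$ on $\partial Q$. Thus $F_k$ is $5$-Lipschitz on $[0,1]^2$.

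In the interior of $Q'$, off finitely many lines, the branches of $F_k$ are locally affine. Their derivatives are $U_L(\Delta_L+B/k)R_L^T$, where $B$ has zero diagonal and entries $\pm1$ off the diagonal. Since
$$
\|\Delta_L+B/k\|^2=\|\Delta_L\|^2+2k^{-2},
$$
they satisfy \eqref{frob}. Two different affine maps agree at most on a line. Removing finitely many further lines, we therefore obtain an open set on which different branches have different values. By (a) its area exceeds $1/2$, and we choose $\mathcal Q_k$ inside it. This completes the induction.

We have $\haus(F_k(x),F_{k-1}(x))\le\sqrt2\,\eps_k$. By (c), the SVFs $F_k$ converge uniformly to a $5$-Lipschitz SVF $F:[0,1]^2\to\K(\R^2)$, and
\begin{equation}\label{close}
\haus(F(x),F_k(x))\le\sqrt2\,\eps_k/19<\eps_k/10 .
\end{equation}

\medskip
\noindent\underline{Step 3.} Suppose that $s\in\BV((0,1)^2;\R^2)$ and $s(x)\in F(x)$ almost everywhere, and modify $s$ as in the Slicing Theorem. We bound from below the length of the jump set of $s$ near one branch. Fix $k\ge1$ and $Q\in\mathcal Q_{k-1}$, and write $h=h_k$, $\eps=\eps_k$.

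For $x\in Q'$, say that a point $y$ is \emph{near $L$} if $|y-L(x)|\le2\eps$. By \eqref{close} and (b), each point of $F(x)$ is near exactly one $L\in\mathcal L_Q$. Points near different maps are at least $6\eps$ apart. Define
\begin{align*}
E_L&=\{x\in Q':s(x)\text{ is near }L\},\\
J_L&=\{x\in J\cap Q':|s^+(x)-s^-(x)|\ge\eps/2,\text{ and }s^+(x)\text{ or }s^-(x)\text{ is near }L\}.
\end{align*}
An \emph{$L$-box} is a square $hR_L(\xi+(-1,1)^2)$, $\xi\in2\Z^2$, contained in $Q'$. We claim that every $L$-box $P$ satisfies
\begin{equation}\label{box}
|E_L\cap P|\le16h\,\Hone(J_L\cap P).
\end{equation}

Consider the two families of segments that cross $P$ parallel to its sides, each parametrized by $(-h,h)$. We discard the null sets of segments on which the Slicing Theorem does not apply, or on which $s(x)\in F(x)$ fails on a set of positive length. On the remaining segments all one-sided limits of $s$ at $x$ lie in $F(x)$, because $\Graph(F)$ is closed. Call a segment \emph{cut} if it meets $J_L$. The total measure $m$ of the cut segments of both families satisfies $m\le2\Hone(J_L\cap P)$.

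On an uncut segment, the left limit of $s$ at a point is near $L$ if and only if the right limit is. The set of such points is open and closed in the segment. Hence an uncut segment that meets $E_L$ in positive length has all its one-sided limits near $L$. We call such a segment \emph{good}.

To prove \eqref{box} it suffices to show that $|E_L\cap P|\le8hm$. Suppose this is false. Then $m<h/2$, as $|P|=4h^2$. The cut segments of one family cover an area of at most $2hm$, so each family contains a set of good segments of positive measure. By Fubini's Theorem, almost every segment of the other family meets $E_L$ in positive length. Thus almost every uncut segment of either family is good.

Since $m<h/2$, each of the parameter intervals $(-h,-h/2)$ and $(h/2,h)$ contains, for each family, a set of good segments of positive measure. On such a segment the two elements of $G(R_L^Tx/h)$ are more than $1$ apart. By \eqref{close}, each one-sided limit of $s$ at $x$ is within $\eps/10$ of $L(x)+\eps U_Lg$ for exactly one of these elements $g$. Both limits give the same $g$, because otherwise $x\in J_L$. As $G$ is continuous and its two elements stay apart, the resulting function $g(x)$ is continuous along the segment.

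Choose one such segment from each of the four sets, in such a way that the four crossing points lie outside the null set $J$. At a crossing point both functions $g$ are determined by the value of $s$ there, so they agree. After the change of variables $x\mapsto R_L^Tx/h$ we get a continuous selection of $G$ on the boundary of a rectangle as in Step~1. This contradiction proves \eqref{box}.

\medskip
\noindent\underline{Step 4.} For each $L$, the $L$-boxes are disjoint and cover $Q''$ up to a null set. The sets $E_L$ cover $Q'$ up to a null set, and each point belongs to at most two of the sets $J_L$. Summing \eqref{box} over $P$, $L$ and $Q$ and using (a), we obtain
$$
\frac12\le32h_k\,\Hone\big(\{x\in J:|s^+(x)-s^-(x)|\ge\eps_k/2\}\big),\qquad k\ge1 .
$$
The intervals $(\eps_k/4,\eps_k/2)$ are disjoint by (c). Therefore
$$
\int_J|s^+-s^-|\,d\Hone=\int_0^\infty\Hone\big(\{x\in J:|s^+(x)-s^-(x)|\ge t\}\big)\,dt
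\ge\sum_{k\ge1}\frac{\eps_k}{4}\cdot\frac1{64h_k}=\sum_{k\ge1}\frac1{256k}=\infty,
$$
contrary to the Slicing Theorem.
\end{proof}

\end{document}
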